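# A one-page proof of the strong recurrence of Sinai's walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gantert, Kochler and Pène proved that the quenched return probabilities $r_n$ of Sinai's walk satisfy $\sum n^{-\alpha}r_n=\infty$ for $0\le\alpha<1$ and $\sum r_n^\beta=\infty$ for $\beta>0$. We prove both statements, and their version for several environments, by one short argument. The only external results used are the central limit theorem and the Hewitt–Savage zero–one law. Uniform ellipticity is not needed.

## 1. Known results and statement

An *environment* is an i.i.d. sequence $\omega=(\omega_x)_{x\in\mathbb Z}$ with values in $(0,1)$, defined under a probability measure $\mathsf P$. Given $\omega$, the Markov chain $(X_n)$ starts at $0$. From $x$ it jumps to $x+1$ with probability $\omega_x$, and otherwise to $x-1$. Its law is $P_\omega$. Put
$$\rho_x=\frac{1-\omega_x}{\omega_x},\qquad r_n(\omega)=P_\omega(X_{2n}=0).$$
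We assume
$$\mathsf E[\log\rho_0]=0,\qquad 0<\mathsf E[(\log\rho_0)^2]<\infty. \tag{H}$$

Gantert, Kochler and Pène also assume uniform ellipticity, meaning that $\log\rho_0$ is bounded. They prove that, almost surely,

- **(a)** $\sum_{n\ge1} n^{-\alpha}r_n(\omega)=\infty$ for $0\le\alpha<1$;
- **(b)** $\sum_{n\ge1} r_n(\omega)^\beta=\infty$ for $\beta>0$;
- **(c)** $\sum_{n\ge1}\prod_{i=1}^d r_n(\omega^i)=\infty$ for i.i.d. environments $\omega^1,\dots,\omega^d$.

These are Theorems 1.1 and 1.2 and Corollary 1.4 of [GKP]; they first appeared in Kochler's preprint [K]. The proof uses hitting-time estimates, a reflected chain, the Komlós–Major–Tusnády coupling and a multiscale construction for Brownian motion.

Statement (c) had been proved earlier in Zeitouni's notes [Z, after Lemma A.2], using electrical networks and the Nash-Williams inequality. Devulder, Gantert and Pène [DGP] extended the recurrence results to mixed products of walks, quoting the lower bound of [GKP]. They also showed that (a) fails at $\alpha=1$.

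We prove the following.

**Theorem.** *Let $\omega^1,\dots,\omega^d$ be independent environments satisfying (H), possibly with different laws. Almost surely, for every $\varepsilon>0$ there are arbitrarily large integers $T$ such that*
$$r_n(\omega^i)\ge T^{-\varepsilon}\qquad\text{for all }0\le n\le T\text{ and }1\le i\le d. \tag{1}$$
*Consequently, almost surely,*
$$\sum_{n\ge1}n^{-\alpha}\prod_{i=1}^d r_n(\omega^i)^\beta=\infty\qquad\text{for all }0\le\alpha<1\text{ and }\beta>0. \tag{2}$$

Statements (a), (b) and (c) are special cases of (2). A Markov chain whose expected number of returns to its starting point is infinite returns infinitely often almost surely. So, as in [GKP], any finite number of independent walkers meet at the origin infinitely often, whether they share one environment or use independent ones.

**What is new.** The main contribution is the proof, which is given in full in Section 2. As a by-product, boundedness of $\log\rho_0$ is relaxed to finite variance. Section 3 compares the proof with earlier ones. Section 4, which is not needed for the theorem, derives the planar applications of [GKP] under a weaker hypothesis.

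## 2. Proof of the theorem

Define the potential $V$ on $\mathbb Z$ by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. Fix an integer $K\ge1$. Call an integer $N\ge1$ *good* for $\omega$ if
$$V(N)>K\sqrt N,\qquad V(-N)>K\sqrt N,\qquad \min_{|x|\le N}V(x)\ge-\sqrt N .$$

**Lemma 1.** *If $N$ is good for $\omega$ and $0\le n\le\frac14e^{K\sqrt N}$, then $r_n(\omega)\ge \dfrac{e^{-\sqrt N}}{16N}$.*

*Proof.* Write $p_n(x,y)$ for the $n$-step transition probabilities. Give the edge $\{x,x+1\}$ the weight $e^{-V(x)}$, and put $\pi(x)=e^{-V(x-1)}+e^{-V(x)}$. For neighbours $x,y$, the product $\pi(x)p_1(x,y)$ equals the weight of $\{x,y\}$. So the chain is reversible with respect to $\pi$. Since $\pi(0)\ge1$,
$$p_n(0,x)\le\pi(0)p_n(0,x)=\pi(x)p_n(x,0)\le\pi(x)\qquad\text{for all }n,x. \tag{3}$$
In particular, the probability of jumping from $x$ to $y$ at any given time is at most the weight of $\{x,y\}$.

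To leave $I=\{-N+1,\dots,N\}$, the walk must jump outwards along one of two edges, whose weights are $e^{-V(N)}$ and $e^{-V(-N)}$. A union bound over the first $n$ steps gives
$$P_\omega(X_n\notin I)\le 2ne^{-K\sqrt N}\le\tfrac12 .$$
By the Cauchy–Schwarz inequality and (3),
$$\frac14\le\Big(\sum_{x\in I}p_n(0,x)\Big)^2\le\pi(I)\sum_{x\in I}\frac{p_n(0,x)^2}{\pi(x)}\le\pi(I)\sum_{x\in\mathbb Z}p_n(0,x)p_n(x,0)=\pi(I)\,r_n(\omega).$$
Finally, $\pi(I)=\sum_{x\in I}\pi(x)\le4Ne^{\sqrt N}$. ∎

**Lemma 2.** *Almost surely, infinitely many $N$ are good for all of $\omega^1,\dots,\omega^d$ at once.*

*Proof.* Let $V^i$ be the potential of $\omega^i$. The $2d$ sequences $(V^i(k))_{k\ge0}$ and $(V^i(-k))_{k\ge0}$ are independent centred random walks. Let $S$ be one of them, and let $Z$ be a centred normal variable with the variance of $S_1$. Put
$$u_N=\max_{0\le k\le N}\mathsf P\big(S_k>(K+1)\sqrt N\big).$$
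For fixed $m$, the terms with $k<m$ tend to $0$ as $N\to\infty$. Hence $\limsup u_N\le\sup_{k\ge m}\mathsf P\big(S_k>(K+1)\sqrt k\big)$. Letting $m\to\infty$, the central limit theorem gives $\limsup u_N\le\mathsf P(Z>K+1)$.

Suppose that $S$ first falls below $-\sqrt N$ at time $j\le N$. To have $S_N>K\sqrt N$, it must gain more than $(K+1)\sqrt N$ in the remaining $N-j$ steps. This has conditional probability at most $u_N$. Summing over $j$,
$$\mathsf P\Big(S_N>K\sqrt N,\ \min_{k\le N}S_k\ge-\sqrt N\Big)\ge\mathsf P\big(S_N>K\sqrt N\big)-u_N .$$
The lower limit of the right side is at least $\mathsf P(K<Z\le K+1)>0$.

Let $G_N$ be the event that $N$ is good for all $d$ environments, and let $G$ be the event that infinitely many $G_N$ occur. By independence of the $2d$ walks,
$$\mathsf P(G)\ge\limsup_N\mathsf P(G_N)>0 .$$

The steps of the $2d$ walks form an i.i.d. sequence of vectors in $\mathbb R^{2d}$. Permuting the first $m$ vectors changes only the values $V^i(x)$ with $|x|<m$. For large $N$, these finitely many values exceed $-\sqrt N$ both before and after the permutation. So $G$ is invariant under finite permutations of the sequence. By the Hewitt–Savage law [HS], every such event has probability $0$ or $1$. Thus $\mathsf P(G)=1$. ∎

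*Proof of the theorem.* Almost surely, the conclusion of Lemma 2 holds for every integer $K\ge1$. Given $\varepsilon>0$, choose $K>1/\varepsilon$. Let $N\to\infty$ through values that are good for all the environments, and put $T=\lfloor\frac14e^{K\sqrt N}\rfloor$. Eventually $16Ne^{\sqrt N}\le T^\varepsilon$, so Lemma 1 gives (1).

By (1), the first $T$ terms of (2) add up to at least $T^{1-\alpha-d\beta\varepsilon}$. This is unbounded if we choose $\varepsilon<(1-\alpha)/(d\beta)$. ∎

## 3. Comparison and credit

**The proof in [GKP].** That proof follows the walk from the origin to the bottom of a valley, keeps it there by comparison with a reflected chain, and brings it back. To reach the bottom quickly, the walk must meet no high hill on the way. This accounts for the expected-hitting-time estimate and for the detailed shape required of the valleys.

Here Cauchy–Schwarz is applied at the origin, to the original chain. We never need to know where in $I$ the walk is, so the bottom of the valley and the hills inside it play no role. Only lower bounds on $V$ over a deterministic interval remain. These follow from the central limit theorem and a zero–one law, without any Brownian motion.

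**The network proof of (c).** One can adapt the Nash-Williams approach to a common environment to obtain (b), and then deduce (a) after proving that $r_n$ is decreasing. That route still needs barriers at infinitely many scales, as in Lemma 2. It also needs a product network on $\mathbb Z^d$, the electrical criterion for recurrence and a cutset estimate. Lemma 1 replaces these by a union bound and Cauchy–Schwarz in one dimension, and gives (a), (b) and (c) together.

**Sources of the ingredients.**

- The potential and its valleys are due to Sinai [S].
- The exit bound in Lemma 1 is a version of Golosov's estimate [G, Lemma 7].
- The Cauchy–Schwarz step is a standard way to bound a heat kernel from below on the diagonal. It is used in [GKP, Lemma 3.3] for the reflected chain at the bottom of a valley.
- The first-passage argument in Lemma 2 imitates the reflection principle.
- The idea of deducing recurrence from high barriers around the origin at infinitely many scales appears in [D] and [Z].

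## 4. Supplement: the planar models

Let $\nu$ be a probability law on $\mathbb Z$ and let $0<\delta<1$. Section 4 of [GKP] treats three chains on $\mathbb Z^2$, started at the origin. In each, horizontal steps follow the environment $\omega$.

- **(I)** At each time, make a horizontal step and an independent vertical step with law $\nu$.
- **(II)** With probability $\delta$, make a horizontal step. Otherwise make a vertical step with law $\nu$.
- **(III)** Proceed as in (II), but multiply vertical steps in column $x$ by $(-1)^x$.

Recurrence is proved there when $\nu$ is centred and lies in the domain of attraction of a stable law of index greater than $1$. In (III), this is assumed of the symmetrization of $\nu$ instead. In all three cases $\nu$ then has a finite moment of some order $q>1$. With (1), this moment condition can replace stable attraction, and no local limit theorem is needed.

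**Corollary.** *Assume (H), and assume $\sum_z|z|^q\nu(z)<\infty$ for some $q>1$. In (I) and (II), assume also that $\nu$ is centred. Then, for almost every $\omega$, each of the three chains returns to the origin infinitely often almost surely.*

*Proof.* We may take $q<2$. Write $(X_{2n},Y_n)$ for the position just after the $2n$-th horizontal step. Here $X$ has law $P_\omega$. Since $X_k\equiv k\pmod 2$, the signs in (III) alternate deterministically. Thus, in every case, $Y$ is a random walk independent of $X$.

The step of $Y$ has the law of $W+W'$ in (I) and (II), and of $W-W'$ in (III), where $W,W'$ are i.i.d. In (I), $W$ has law $\nu$. Otherwise $W$ is the sum of an independent geometric number of i.i.d. variables with law $\nu$. So the step of $Y$ is centred and has a finite $q$-th moment.

For such a walk, the Marcinkiewicz–Zygmund strong law [MZ] states that $n^{-1/q}Y_n\to0$ almost surely. Hence $P(\max_{n\le T}|Y_n|\le T^{1/q})\ge\frac12$ for large $T$.

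Put $g_T(y)=\sum_{n=0}^TP(Y_n=y)$. The Markov property at the first visit to $y$ gives $g_T(y)\le g_T(0)$. Therefore, for large $T$,
$$\frac T2\le\sum_{|y|\le T^{1/q}}g_T(y)\le3T^{1/q}g_T(0).$$
Take $0<\varepsilon<1-1/q$. Along the integers $T$ given by (1),
$$\sum_{n=0}^Tr_n(\omega)P(Y_n=0)\ge T^{-\varepsilon}g_T(0)\ge\tfrac16T^{1-1/q-\varepsilon}\longrightarrow\infty .$$
The expected number of visits to the origin is infinite, so the origin is recurrent. ∎
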